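# A short proof that h-cobordant manifolds can have different mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz-Echániz found lens spaces $L$, and manifolds $M$ h-cobordant to them, whose mapping class groups are finite with orders of different 3-adic valuation. We give a short proof of this theorem. The main observation is that $L$ and $M$ become diffeomorphic after a thickened Moore space $S^1\cup_7 e^2$ is removed from each, and that this piece contributes nothing at the prime 3 beyond the action on the fundamental group. The proof applies to every nontrivial h-cobordism on $L$, and to primes other than 7.

## 1. Introduction

Manifolds are smooth and compact. Write $\Gamma(X)=\pi_0\mathrm{Diff}(X)$, and write $\widetilde\Gamma(X)$ for the group of pseudoisotopy classes of diffeomorphisms of $X$.

**Theorem A** (Muñoz-Echániz [ME, Theorem A]). *Let $k\ge1$. Let $L$ be the lens space of dimension $12k-1$ with fundamental group of order 7 in which each of the weights $1,\dots,6$ occurs $k$ times. There is a manifold $M$ h-cobordant to $L$ such that*

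1. *$\widetilde\Gamma(L)$ and $\widetilde\Gamma(M)$ are finite, and their orders have different 3-adic valuations;*
2. *$\Gamma(L)$ and $\Gamma(M)$ are finite, and their orders have different 3-adic valuations.*

### The known proof

To my knowledge, the proof in [ME] is the only one in the literature. It treats one explicit h-cobordism, for which it obtains $|\widetilde\Gamma(L)|=3|\widetilde\Gamma(M)|$.

For (1), it constructs a moduli space of h-block bundles and identifies a homotopy fibre with an infinite loop space [ME, Theorem B]. It combines this with the triviality of inertial h-cobordisms of lens spaces [Mi, Corollary 12.12] and with Hsiang and Jahren's description of $\Gamma(L)$ [HJ].

For (2), it uses the Weiss–Williams theorem, Igusa's stability theorem, and the vanishing of the 3-torsion of $K_2(\mathbb Z[C_7])$. That vanishing is deduced from a theorem of Land and Tamme and from calculations of $K_3(\mathbb Z)$, $K_3(\mathbb F_7)$ and $K_2(\mathbb Z[\zeta_7])$.

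### What is proved here

Fix a prime $p\ge5$ and an integer $k\ge 1$ with $d=2k(p-1)-1\ge9$. Let $\pi=\langle t\rangle$ have order $p$. Give $\mathbb C^{k(p-1)}$ coordinates $z_{j,l}$, where $1\le j\le p-1$ and $1\le l\le k$, and let $t$ multiply $z_{j,l}$ by $e^{2\pi i j/p}$. Put $L=S^d/\pi$.

Let $W$ be any h-cobordism from $L$ to a manifold $M$, and identify all three fundamental groups with $\pi$. Put $\tau=\tau(W,L)\in\mathrm{Wh}(\pi)$. Let $A_\tau$ be the stabiliser of $\tau$ in $A=\mathrm{Aut}(\pi)$, and let $m=[A:A_\tau]$. Write $v_q$ for the $q$-adic valuation.

**Theorem 1.** *The groups $\Gamma(L)$, $\Gamma(M)$, $\widetilde\Gamma(L)$ and $\widetilde\Gamma(M)$ are finite. Moreover:*

* *(a) $\widetilde\Gamma(M)$ is isomorphic to a subgroup of index $m$ in $\widetilde\Gamma(L)$.*
* *(b) $v_q|\Gamma(L)|=v_q(m)+v_q|\Gamma(M)|$ for every prime $q\nmid 2p$.*
* *(c) If $\tau\ne0$, then $m>1$ and $m$ divides $(p-1)/2$.*

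For $p=7$ and any $\tau\neq0$, part (c) gives $m=3$, and Theorem A follows. This includes the example of [ME], where $\tau$ is the class of the nontrivial unit
$$2+2t-t^3-t^4-t^5=(1-2t+3t^2-3t^3+3t^4-2t^5+t^6)^{-1}.$$

The proof uses none of the results listed under "The known proof". Part (a) needs only Reidemeister torsion and the s-cobordism theorem. The main new step is the proof of (b) in §4. It replaces the K-theory calculation by a count involving the first three homotopy groups of $SO(d)$. Classical surgery and pseudoisotopy theory enter only in §5, to show that $\Gamma(L)$ is finite. We neither use nor reprove [ME, Theorem B].

**Credit.** The choice of $L$, and the idea of using automorphisms of $\pi$ that move $\tau$, come from [ME]. The gluing argument in §3 is a version of [ME, Remark 1.2]. The torsion calculation in Lemma 3 follows Milnor [Mi, §12]. Comparing $X$ with $X\#\Sigma$, for a homotopy sphere $\Sigma$, through the common complement of a disc is a known device (see [Kr]). In §4 a thickened 2-skeleton takes the place of the disc.

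### Conventions

We use the **s-cobordism theorem** in the following form [Mi, §§10–11]. For a connected manifold $X$ of dimension at least 5, Whitehead torsion is a bijection from h-cobordisms on $X$ that are products along $\partial X$, up to diffeomorphism relative to $X$, to $\mathrm{Wh}(\pi_1X)$. In particular, such h-cobordisms have inverses under gluing.

From now on $X$ denotes $L$ or $M$. Since $\pi$ is abelian, there are homomorphisms $\Gamma(X)\to\widetilde\Gamma(X)\to A$. Let $\Gamma_0(X)$ be the kernel of the composite.

The classifying map $X\to B\pi$ is $d$-connected, and it induces an isomorphism on $H_d(-;\mathbb F_p)\cong\mathbb F_p$. So elements of $\Gamma_0(X)$ have degree $1$ modulo $p$, and therefore preserve orientation.

## 2. The action on the fundamental group

Every $x\in\mathrm{Wh}(\pi)$ is represented by a unit $u\in\mathbb Z\pi$, unique up to $\pm\pi$, because $SK_1(\mathbb Z\pi)=0$ for cyclic $\pi$ [Ol, Theorem 5.6]. For a nontrivial character $\chi\colon\pi\to\mathbb C^\times$, put
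$$\ell_x(\chi)=\log|\chi(u)|.$$
The map $x\mapsto \ell_x$ is an $A$-equivariant homomorphism.

**Lemma 2.** *The map $x\mapsto\ell_x$ is injective. The involution $x\mapsto\bar x$ induced by $t\mapsto t^{-1}$ is trivial. Only $x=0$ is fixed by all of $A$.*

*Proof.* Let $u=\sum u_g g$. Its augmentation is $\pm1$. If $\ell_x=0$, then $|\chi(u)|=1$ for every character, so Parseval's identity gives $\sum u_g^2=1$. Thus $u\in\pm\pi$ and $x=0$.

Since $\chi(\bar u)=\overline{\chi(u)}$, we have $\ell_{\bar x}=\ell_x$, and so $\bar x=x$.

If $A$ fixes $x$, then $\ell_x$ is constant, because $A$ permutes the nontrivial characters transitively. Its values sum to zero, because $\prod_{\chi\ne1}\chi(u)$ is the norm of an algebraic unit. So $\ell_x=0$. ∎

If $\tau\ne0$, it follows that $A_\tau$ is a proper subgroup of $A$ containing inversion. This proves Theorem 1(c). Also, Milnor's duality formula [Mi, §10] now reads
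$$\tau(W,M)=(-1)^d\,\bar\tau=-\tau. \tag{1}$$

**Lemma 3.** *The map $\Gamma(L)\to A$ is onto. The image of $\Gamma(M)\to A$ lies in $A_\tau$.*

*Proof.* For $a\in(\mathbb Z/p)^\times$, permute the coordinates by $(f_az)_{j,l}=z_{aj,l}$, reading $aj$ modulo $p$. Then $f_at=t^af_a$. So $f_a$ descends to a diffeomorphism of $L$ inducing $t\mapsto t^a$.

Let $Z$ be $L$, $M$ or $W$. The group $\pi$ acts trivially on the homology of the universal cover of $Z$, so $H_*(Z;\mathbb C_\chi)=0$ for $\chi\ne1$. Let $\rho_Z(\chi)$ be the logarithm of the absolute value of the Reidemeister torsion with these coefficients. The function $\rho_Z$ is invariant under every automorphism of $\pi$ induced by a diffeomorphism of $Z$. Additivity of torsion gives $\rho_W=\rho_X+\ell_{\tau(W,X)}$ at both ends $X$. (For these properties see [Mi, §§3, 8, 9].) By (1),
$$\rho_M=\rho_L+2\ell_\tau .$$
By the first paragraph, $\rho_L$ is $A$-invariant. So an automorphism induced by a diffeomorphism of $M$ fixes $\ell_\tau$. By Lemma 2 it fixes $\tau$. ∎

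## 3. Pseudoisotopy classes

*Proof of Theorem 1(a).* Let $E$ be the group of diffeomorphisms of $W$ that preserve each end and are products near the ends. Restriction gives homomorphisms
$$\widetilde\Gamma(L)\xleftarrow{\ r_L\ }E\xrightarrow{\ r_M\ }\widetilde\Gamma(M).$$

*The images.* Let $f$ be a diffeomorphism of an end $X$. Precomposing the inclusion $X\to W$ with $f$ gives an h-cobordism on $X$ with torsion $f_*^{-1}\tau(W,X)$. By the s-cobordism theorem, $f$ extends over $W$ exactly when this torsion equals $\tau(W,X)$. By (1), the condition at either end is $f_*\in A_\tau$. Lemma 3 now shows that $r_M$ is onto and that the image of $r_L$ has index $m$.

*The kernels.* Suppose $F\in\ker r_L$, and let $W'$ be an inverse of $W$. On
$$W'\cup_L(L\times I)\cup_L W\cong M\times I,$$
glue together the identity of $W'$, a pseudoisotopy from the identity to $F|_L$, and $F$. The result is a pseudoisotopy from the identity to $F|_M$. So $\ker r_L\subset\ker r_M$, and the same argument gives the reverse inclusion.

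Hence $\widetilde\Gamma(M)\cong E/\ker r_L\cong\operatorname{im}r_L$. ∎

Every element of $A_\tau$ is induced by a diffeomorphism of $L$, which extends over $W$ and then restricts to $M$. So the image of $\Gamma(M)\to A$ is exactly $A_\tau$, and
$$[\Gamma(L):\Gamma_0(L)]=p-1,\qquad[\Gamma(M):\Gamma_0(M)]=(p-1)/m. \tag{2}$$

## 4. Isotopy classes: a common complement

We use two standard facts about a connected $d$-manifold $N$ with nonempty boundary.

* **Handle trading** [Wa1, Theorem 3]. If $(N,\partial N)$ is $r$-connected and $r\le d-4$, then $N$ is built from a collar on $\partial N$ by attaching handles of index greater than $r$. Dually, $N$ has a handle decomposition with all indices at most $d-r-1$.

* **Smale–Hirsch theory and general position.** If $N$ has a handle decomposition with all indices at most $h\le d-3$, then the derivative map from $\mathrm{Emb}(N,X)$ to the space of fibrewise isomorphisms $TN\to TX$ is $(d-2h-1)$-connected. (For the estimate in this form, see the first-order case of [GW, Corollary 2.5].)

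Let $Y=S^1\cup_p e^2$ be the Moore space.

**Lemma 4.** *There are a $d$-manifold $C$ and decompositions*
$$L=C\cup_\partial N_L,\qquad M=C\cup_\partial N_M$$
*with the following properties. Each $N_X$ is homotopy equivalent to $Y$ and has a handle decomposition with all indices at most 3. Each map $\pi_1N_X\to\pi_1X$ is an isomorphism.*

*Proof.* The first two coordinates define a 3-dimensional lens space in $L$. Remove an open ball from it to obtain $P\simeq Y$, which has one handle of each index $0,1,2$. Let $N_L$ be the normal disc bundle of $P$ in $L$, with corners rounded. It has handles of the same indices, and $\pi_1N_L=\pi$. Let $C$ be the closure of its complement.

Choose an h-cobordism $V$ on $N_L$ with torsion $\tau$ that is a product along the boundary. Call its other end $N_M$. By the sum formula for torsion [Co, §23], $V\cup(C\times I)$ is an h-cobordism on $L$ with torsion $\tau$. It is therefore diffeomorphic to $W$ relative to $L$. So $M=C\cup_\partial N_M$, with $N_M\simeq V\simeq Y$ and $\pi_1N_M=\pi$.

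The pairs $(N_L,\partial N_L)$ and $(N_M,\partial N_M)$ are both homotopy equivalent to $(V,\partial N_L\times I)$. The first is $(d-3)$-connected, so the second is too. Apply handle trading to $N_M$ with $r=d-4$. ∎

Let $\mathrm{Diff}_\partial(C)$ be the group of diffeomorphisms of $C$ that are the identity near $\partial C$, and put $D=\pi_0\mathrm{Diff}_\partial(C)$.

**Proposition 5.** *For both $X=L$ and $X=M$, extension by the identity gives a surjection $D\to\Gamma_0(X)$. The order $c_X$ of its kernel divides $2p^2$.*

*Proof.* Write $N=N_X$. The isotopy extension theorem gives an exact sequence, based at the inclusion,
$$\pi_1\mathrm{Diff}(X)\to\pi_1\mathrm{Emb}(N,X)\to D\to\Gamma(X)\to\pi_0\mathrm{Emb}(N,X). \tag{3}$$
Elements of $\Gamma_0(X)$ preserve orientation, and $\pi_1N=\pi$. So it suffices to prove two statements:

* (i) Orientation-preserving embeddings $N\to X$ are isotopic exactly when they induce the same map on $\pi_1$.
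* (ii) The group $\pi_1\mathrm{Emb}(N,X)$ has order $2p^2$.

Oriented vector bundles of rank $d$ over $Y$ are classified by $H^2(Y;\mathbb Z/2)=0$, so they are trivial. Choose an oriented framing of $N$, and let $\mathrm{Fr}(X)$ be the oriented frame bundle of $X$. On orientation-preserving embeddings, the derivative is a map
$$\mathrm{Emb}^+(N,X)\longrightarrow\mathrm{Map}(N,\mathrm{Fr}(X))\simeq\mathrm{Map}(Y,\mathrm{Fr}(X)).$$
By Lemma 4 it is $(d-7)$-connected. Since $d\ge9$, it is bijective on $\pi_0$ and $\pi_1$. We compute these from the fibration
$$\mathrm{Map}(Y,SO(d))\longrightarrow\mathrm{Map}(Y,\mathrm{Fr}(X))\longrightarrow\mathrm{Map}(Y,X). \tag{4}$$

*The base.* The map $\mathrm{Map}(Y,X)\to\mathrm{Map}(Y,B\pi)$ is $(d-2)$-connected. So the components of the base correspond to homomorphisms $\pi_1Y\to\pi$. Each component has fundamental group $\pi$ and trivial $\pi_2$.

*The fibre.* It is $SO(d)\times\mathrm{Map}_*(Y,SO(d))$. The second factor is the homotopy fibre of the $p$-th power map of $\Omega SO(d)$. We have
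$$\pi_1SO(d)=\mathbb Z/2,\qquad\pi_2SO(d)=0,\qquad\pi_3SO(d)=\mathbb Z.$$
As $p$ is odd, the second factor is connected with fundamental group $\mathbb Z/p$. So the fibre of (4) is connected, and its fundamental group has order $2p$.

The homotopy exact sequence of (4) now gives (i) and (ii). ∎

## 5. Finiteness, and the end of the proof

We use the following general results.

* **Surgery** [Wa2, Chapter 10]. Let $\mathcal S$ be the simple structure set of $L\times I$ relative to the boundary. There is an exact sequence of groups, under stacking in the $I$ direction,
$$L^s_{d+2}(\mathbb Z\pi)\to\mathcal S\to[(L\times I)/\partial,\,G/O]\xrightarrow{\ \sigma\ }L^s_{d+1}(\mathbb Z\pi).$$
The first group is zero, because $d+2$ and $|\pi|$ are odd [Ba].

* **Pseudoisotopy** [HW, Ig]. Let $\mathcal P(L)$ be the space of pseudoisotopies of $L$. Since $d\ge7$ and $\pi_2L=0$, there is an exact sequence
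$$\mathrm{Wh}_1^+(\pi;\mathbb Z/2)\to\pi_0\mathcal P(L)\to\mathrm{Wh}_2(\pi).$$
The outer groups are quotients of $\mathbb F_2[\pi]$ and of $K_2(\mathbb Z\pi)$, respectively.

* The group $K_2$ of the integral group ring of any finite group is finite [Ku].

**Lemma 6.** *The group $\Gamma(L)$ is finite.*

*Proof.* By the last two results, $\pi_0\mathcal P(L)$ is finite. It surjects onto the kernel of $\Gamma(L)\to\widetilde\Gamma(L)$. So it suffices to show that the diffeomorphisms $f$ acting trivially on $\pi$ fall into finitely many pseudoisotopy classes.

Such an $f$ is homotopic to the identity. Indeed, $\pi_iL=0$ for $1<i<d$, so $f$ is homotopic to a map that is the identity on the $(d-1)$-skeleton. On the single top cell this map differs from the identity by some $n\in\pi_dL=\mathbb Z$. Its degree is then $1+pn$, so $n=0$.

A homotopy $h_s$ from the identity to $f$ defines an element of $\mathcal S$, represented by $(x,s)\mapsto(h_s(x),s)$. Suppose $f$ and $f'$ give the same element. Then there is a diffeomorphism of $L\times I$ that is the identity at one end and $f'^{-1}f$ at the other, so $f$ and $f'$ are pseudoisotopic. It remains to show that $\mathcal S\cong\ker\sigma$ is finite.

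The group $\pi_i(G/O)$ is finitely generated. It has rank one if $i$ is a positive multiple of 4, and is finite otherwise. The group $H^i(L\times I,\partial;\mathbb Q)$ is $\mathbb Q$ for $i=1$ and $i=d+1$, and is zero otherwise. So the source of $\sigma$ is a finitely generated abelian group of rank at most one.

Since $4$ divides $d+1$, there is a closed almost parallelisable manifold $Q^{d+1}$ with nonzero signature [KM, §7]. Take the connected sum of the identity of $L\times I$ with the normal map $Q\to S^{d+1}$. Its surgery obstruction maps to $\operatorname{sign}(Q)/8\neq0$ in $L_{d+1}(\mathbb Z)=\mathbb Z$. So $\sigma$ has infinite image, and hence finite kernel. ∎

*End of the proof of Theorem 1.* By Lemma 6 and Proposition 5 for $L$, the group $D$ is finite. By Proposition 5 for $M$, so is $\Gamma(M)$. The quotients $\widetilde\Gamma(L)$ and $\widetilde\Gamma(M)$ are then finite too. Finally, (2) and Proposition 5 give
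$$|\Gamma(L)|=\frac{(p-1)\,|D|}{c_L},\qquad|\Gamma(M)|=\frac{(p-1)\,|D|}{m\,c_M}. \tag{5}$$
Both $c_L$ and $c_M$ divide $2p^2$, which proves (b). Parts (a) and (c) were proved in §3 and §2. ∎

This completes the proof of Theorem A.

## 6. Two complements

Nothing in this section is needed for the proof above.

### The primes 2 and $p$

**Proposition 7.** *We have $c_L=1$. Hence $\Gamma_0(M)$ is a quotient of $\Gamma_0(L)$, and $|\Gamma(L)|=m\,c_M\,|\Gamma(M)|$.*

*Proof.* By (3) and (5), it suffices to show that $\pi_1\mathrm{Diff}(L)\to\pi_1\mathrm{Emb}(N_L,L)$ is onto. We use (4), with $P$ in place of $Y$.

Multiplying each $z_{j,l}$ by $e^{2\pi i sj/p}$, for $0\le s\le1$, gives a loop in $\mathrm{Diff}(L)$. Its image generates the fundamental group $\pi$ of the base of (4).

Let $\beta$ be the loop that multiplies only the last coordinate by $e^{2\pi i s}$. It fixes $P$ pointwise, so it gives a loop in the fibre of (4). We show that this loop has order $2p$, and so generates the fundamental group of the fibre.

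Write $TL|_P=\eta\oplus\lambda$, where $\lambda$ is the complex line bundle of the last coordinate. It comes from a nontrivial character, so $x=c_1(\lambda)$ generates $H^2(P;\mathbb Z)=\mathbb Z/p$. Using the derivative of $\beta^r$ as a clutching function gives the bundle $\eta\oplus(\lambda\otimes\gamma^r)$ over $P\times S^2$. Here $\gamma$ is a line bundle such that $y=c_1(\gamma)$ generates $H^2(S^2;\mathbb Z)$. The clutched bundle has
$$w_2=ry \bmod 2,\qquad p_1=(x+ry)^2=2r\,xy\in H^4(P\times S^2;\mathbb Z)=\mathbb Z/p.$$
If $\beta^r$ is nullhomotopic in the fibre, this bundle is trivial, so $2p$ divides $r$. ∎

Thus $|\Gamma(M)|<|\Gamma(L)|$ for every nontrivial h-cobordism on $L$. For $p=5$ and $\tau\ne0$ we have $m=2$, so the 2-adic valuations differ. For $k\ge2$, this confirms the example proposed and left open in the last remark of [ME, §5]. The 7-dimensional case $p=5$, $k=1$ is not covered.

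### The PL and topological categories

It is noted in [ME] that Theorem A also holds for $\mathrm{CAT}=\mathrm{PL}$ or $\mathrm{Top}$ automorphisms of $L$ and $M$. The same is true of Theorem 1. Invariance of torsion, the s-cobordism theorem, isotopy extension and the surgery sequence hold in these categories (see [KS]), and $G/O\to G/\mathrm{CAT}$ is a rational equivalence. Two smooth inputs remain, and smoothing theory ([BL], [KS, Essay V]) transfers both.

First, for $N=N_X$ there is a homotopy fibre sequence
$$\mathrm{Emb}(N,X)\to\mathrm{Emb}^{\mathrm{CAT}}(N,X)\to\mathrm{Map}(Y,\mathrm{CAT}(d)/O(d)).$$
The space $\mathrm{CAT}(d)/O(d)$ is 2-connected, its $\pi_3$ has order at most 2, and its $\pi_4$ is zero. Since $p$ is odd, the base is 2-connected. So statements (i) and (ii) of §4 hold for CAT embeddings.

Second, the pair $(\mathrm{CAT}(d+1)/O(d+1),\,\mathrm{CAT}(d)/O(d))$ is $(d+1)$-connected. Hence every CAT pseudoisotopy of $L$ is isotopic to a smooth one, and $\pi_0\mathcal P^{\mathrm{CAT}}(L)$ is finite. With these two facts, §§2–5 apply unchanged.
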